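\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[all]{xy}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{setup}[equation]{Setup}

\newcommand{\C}{\mathbb C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
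\newcommand{\calW}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Schur}{S}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}

\title{Free resolutions of some Schubert singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kummini, Lakshmibai, Sastry and Seshadri described the minimal free
resolutions of the opposite cells of certain Schubert varieties in
Grassmannians, extending Lascoux's work on determinantal varieties. We give
a short proof of their theorem, which also yields a closed,
cancellation-free formula for the terms of the resolution. The relevant
cohomology is computed first, from Pieri's rule and Bott's theorem for
projective bundles. A count of inversions then replaces all the results on
smoothness and rational singularities of Schubert varieties that the
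original proof uses.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The syzygies of the variety of complex $m\times n$ matrices of rank at most
$k$ were determined by A.~Lascoux~\cite{Las78}. This variety is the
intersection of a Schubert variety in a Grassmannian with the opposite big
cell, so it is natural to ask for the syzygies of other such intersections.
M.~Kummini, V.~Lakshmibai, P.~Sastry and C.~S.~Seshadri~\cite{KLSS} answered
the question for a class that contains the determinantal varieties. The
purpose of this paper is to give a short proof of their theorem.

Put $N=m+n$. Let $M$ be the space of complex $m\times n$ matrices, regarded
as the opposite big cell of the Grassmannian $\Gr_{n,N}$, and let $R=\C[M]$.
A sequence $w=(a_1<\dots<a_n)$ in $\{1,\dots,N\}$ determines a Schubert
variety $X(w)\subseteq\Gr_{n,N}$ and its opposite cell $Y(w)=X(w)\cap M$.
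For $1\le r\le n-1$, the class $\calW_r$ consists of the sequences
\[
w=(n-r+1,\dots,n,a_{r+1},\dots,a_{n-1},N).
\]

The main result of~\cite{KLSS} has two parts. The first
\cite[Theorem~4.2]{KLSS} assumes that a certain birational model of $X(w)$,
depending on an integer $s$, is smooth; this is so when $w\in\calW_r$ and
$s=r$. It asserts that the minimal free resolution of $\C[Y(w)]$ over $R$
has terms
\begin{equation}
\label{eq:cohomological}
F_i=\bigoplus_{c\ge0}\HH^c\bigl(B_s,\wedge^{i+c}\xi\bigr)\otimes_\C R(-i-c),
\end{equation}
where $B_s$ is a Schubert variety of partial flags in $\C^n$ and $\xi$ is a
sum of tautological bundles (see Section~\ref{sec:schubert}). The second
\cite[Theorem~5.7]{KLSS} asserts that for $w\in\calW_r$ these modules can be
computed; this is done by an inductive procedure.

We prove the first part with no smoothness hypothesis
(Theorem~\ref{thm:general}), and the second in the closed form
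\begin{equation}
\label{eq:closed}
F_i=\bigoplus_{|A|-\inv A=i}\Schur_{\lambda(A)}\C^n\otimes_\C R(-|A|)
\end{equation}
(Corollary~\ref{cor:main}). Here $A$ runs over an explicit set of
$m\times n$ matrices of zeros and ones, and $|A|$ is the number of ones. The
integer $\inv A$ and the partition $\lambda(A)$ are read off from the column
sums of $A$ (Definition~\ref{def:admissible}). As in~\cite{KLSS}, it is the
terms of the resolution that are made explicit, and not the differentials.

Both proofs use the geometric technique of Kempf, Lascoux and Weyman. One
has a diagram
\[
\xymatrix{
Z \ar@{^(->}[r] \ar[d] & M\times B \ar[d] \ar[r] & B\\
Y \ar@{^(->}[r] & M
}
\]
in which $B$ is projective, $Z$ is a sub-bundle of the trivial bundle, and
$Y$ is the image of $Z$. The technique produces a complex of the
shape~\eqref{eq:cohomological}. Two things remain to be done: to show that
this complex resolves $\C[Y]$, and to compute its terms.

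In~\cite{KLSS} these tasks are handled separately. For the first, $Z$ is
taken to be an open subset of a Schubert variety in a partial flag variety.
It is shown to be smooth by pattern avoidance, and to be a vector-bundle by
a study of tangent spaces and Pl\"ucker coordinates. One then invokes the
theorem that Schubert varieties are normal with rational singularities
\cite[Section~3.4]{BK05}. For the second, one descends a tower of Grassmann
bundles, using at each stage the Cauchy formula, the decomposition of tensor
products of Schur functors, and Bott's algorithm.

We do the second task first, and find that it settles the other. We treat
$\xi$ one summand at a time, and forget the subspaces of a flag one at a
time. If a weight is recorded as a sequence of distinct integers, only two
operations occur: add a vector of zeros and ones, or append an entry. The
matrices $A$ record the choices made (Proposition~\ref{prop:cohomology}).
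One sees at once that $\inv A<|A|$ for $A\ne0$ (Lemma~\ref{lem:inv}). Hence
$F_0=R$ and $F_i=0$ for $i<0$, and this forces the complex to resolve
$\C[Y]$. We need no information on the singularities of $Y$, nor even the
birationality of $Z\to Y$. The same result, applied to $N\times n$ matrices,
gives~\eqref{eq:cohomological} for every $w$ by flat base change.

Several ingredients come from earlier work. The variety $Z$ is an open part
of the desingularization of Kempf and Kempf--Laksov~\cite{Kem71,KL74}, or of
its variant in~\cite{KLSS}; we simply define it by its equations. The idea
of pushing forward in stages, beginning with the smallest tautological
bundle, is that of~\cite[Section~5]{KLSS}. Reading normality and vanishing
off the terms of the complex is a known device \cite[Section~5.1]{Wey03};
K.~Sutar~\cite{Sut} and A.~C.~L\H{o}rincz and J.~Weyman~\cite{LW} apply it
to quiver orbit closures by bounding the number of exchanges in Bott's
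algorithm. The passage to $N\times n$ matrices is the one underlying
W.~Fulton's matrix Schubert varieties~\cite{Ful92}, and it is observed
in~\cite{RRRSW} that for $w\in\calW_r$ the ideal of $Y(w)$ is itself a
Schubert determinantal ideal. The method of~\cite{KLSS} was adapted to the
Lagrangian Grassmannian in~\cite{LH15}. We know of no other proof of the
theorem of~\cite{KLSS}, and have not seen~\eqref{eq:closed} elsewhere.

Section~\ref{sec:prelims} fixes notation and recalls the rules of Pieri and
Bott. The cohomology is computed in Section~\ref{sec:cohomology}, and the
resolutions are deduced in Section~\ref{sec:resolutions}. In
Section~\ref{sec:examples} we rework the two examples of~\cite{KLSS}.
Section~\ref{sec:remarks} has remarks on locally free resolutions and on
regularity.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation and conventions}
\label{sec:notation}

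We work over $\C$, and closed subsets carry their reduced structure. We do
not assume that $m\ge n$. For $a\le N$, we write $\C^a\subseteq\C^N$ for the
span of the first $a$ basis vectors, and we put $E=\C^n$. A matrix $x\in M$
is a linear map $E\to\C^m$; its rows $x_1,\dots,x_m$ are linear forms on
$E$.

For $0\le k\le n$, let $V_k$ be the variety of flags
$U_k\subset U_{k+1}\subset\dots\subset U_n=E$ with $\dim U_i=i$, and let
$\calU_k,\dots,\calU_n$ be its tautological bundles. Thus $V_0$ is the full
flag variety, $V_n$ is a point, and $V_k\to V_{k+1}$ is the bundle of
hyperplanes in $\calU_{k+1}$.

A proper morphism $f\colon X'\to X$ is \emph{cohomologically trivial} if
$f_*\calO_{X'}=\calO_X$ and $R^if_*\calO_{X'}=0$ for $i>0$. This property is
preserved by flat base change, and can be checked after a faithfully flat
one \cite[III.9.3]{Har77}. By the projection formula, it implies that
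$\HH^*(X',f^*\calE)=\HH^*(X,\calE)$ for every vector-bundle $\calE$ on $X$.

\begin{setup}
\label{setup}
Let $d=(d_1,\dots,d_m)$ and $s$ be integers with
$0\le s\le d_1\le\dots\le d_m\le n$, and put $d_{m+1}=n$. Define
\[
Z_{d,s}=\{(x,U_\bullet)\in M\times V_s : x_j(U_{d_j})=0
\text{ for } 1\le j\le m\},
\qquad
\xi=\bigoplus_{j=1}^m\calU_{d_j}.
\]
Restricting each $x_j$ to $U_{d_j}$ is a surjection from the trivial bundle
$M\times V_s$ onto $\xi^*$, with kernel $Z_{d,s}$. So $Z_{d,s}$ is a
sub-bundle, and $\xi$ is the dual of the quotient. Let $Y_d$ be the image of
$Z_{d,s}$ in $M$. It is closed and independent of $s$: it consists of the
$x$ such that $x_j,\dots,x_m$ have rank at most $n-d_j$ for every $j$.
\end{setup}

\subsection{Schubert varieties and their opposite cells}
\label{sec:schubert}

For $w=(a_1<\dots<a_n)$, the Schubert variety $X(w)$ consists of the
$L\in\Gr_{n,N}$ with $\dim(L\cap\C^{a_i})\ge i$ for all $i$. Equivalently,
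it is the image of
\[
K(w)=\{L_1\subset\dots\subset L_n : \dim L_i=i,\ L_i\subseteq\C^{a_i}\}
\]
under $L_\bullet\mapsto L_n$. We identify $M$ with the opposite big cell by
sending $x$ to its graph in $E\oplus\C^m=\C^N$.

\begin{notation}
\label{not:w}
Given $w$, put
\[
r=\#\{i : a_i\le n\},\qquad d_j=\#\{i : a_i<n+j\}\quad(1\le j\le m).
\]
Thus $d_1=r$. Let $B_0\subseteq V_0$ be the set of flags with
$U_i\subseteq\C^{a_i}$ for $1\le i\le r$. For $s\le r$, let $B_s$ be its
image in $V_s$.
\end{notation}

A point of $B_0$ is obtained by choosing, for $i=1,\dots,n$ in turn, a line
$U_i/U_{i-1}$ in $\C^{\min(a_i,n)}/U_{i-1}$. So $B_0$ is a tower of
projective bundles over a point. In the same way, for $s\ge1$, $B_s$ is a
tower of projective bundles over $X(a_1,\dots,a_s)\subseteq\Gr_{s,n}$.

\begin{lemma}
\label{lem:graph}
With Notation~\ref{not:w}:
\begin{enumerate}
\item\label{item:graph} the part of $K(w)$ lying over $Y(w)$ is the
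restriction of the bundle $Z_{d,0}$ to $B_0$;
\item\label{item:class} if $w\in\calW_r$, then $B_r=V_r$ and $Y(w)=Y_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item:graph}: Projection to $E$ identifies flags $L_\bullet$ in the
graph of $x$ with flags $U_\bullet$ in $E$. The condition
$L_i\subseteq\C^{a_i}$ says that $U_i\subseteq\C^{\min(a_i,n)}$ and that
$x_j(U_i)=0$ whenever $a_i<n+j$, that is, whenever $i\le d_j$.

\eqref{item:class}: Every $r$-dimensional subspace of $E$ meets $\C^{n-r+i}$
in dimension at least $i$, so $B_r=V_r$. The equations $x_j(U_{d_j})=0$
involve only $U_r,\dots,U_n$. Hence $Z_{d,0}|_{B_0}$ and $Z_{d,r}$ have the
same image in $M$, and we conclude by~\eqref{item:graph}.
\end{proof}

\begin{remark}
We compare our notation with that of~\cite{KLSS}, where $V_s$ is written
$\GL_n/Q_s$. Let $w'\in S_n$ consist of $a_1,\dots,a_r$ followed by the
remaining integers in decreasing order. The irreducible variety $B_0$ is
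stable under the upper-triangular group, contains the coordinate flag of
$w'$, and has dimension $\sum_{i\le r}(a_i-i)+\binom{n-r}{2}$, which is the
length of $w'$. So it is the Schubert variety of $w'$, and $B_s$ is the
variety $X_{Q_s}(w')$ of~\cite{KLSS}. The fibre of $Z_{d,s}$ over the
standard flag is the space $\calV_w$ of matrices whose $(j,i)$ entry
vanishes when $a_i<n+j$. Thus $\xi|_{B_s}$ is the bundle called $\calU_w$
there.
\end{remark}

\subsection{Schur functors and homogeneous bundles}
\label{sec:schur}

Let $p=(p_1,\dots,p_k)$ be a sequence of positive integers, and put
\[
\inv p=\#\{(i,l) : i<l,\ p_i>p_l\}.
\]
If the $p_i$ are distinct, let $\lambda(p)$ be the partition obtained by
sorting $p$ into decreasing order and subtracting $(k,k-1,\dots,1)$. For a
vector-bundle $\calU$ of rank $k$, put
\[
\Sigma_p\calU=
\begin{cases}
\Schur_{\lambda(p)}\calU, & \text{if the $p_i$ are distinct};\\
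0, & \text{otherwise}.
\end{cases}
\]
Here $\Schur_\lambda$ is the Schur functor, with $\Schur_{(t)}$ the $t$th
symmetric power. Note that $\Sigma_{(1,\dots,k)}\calU=\calO$. We state two
classical facts in this notation. In both, $p$ has distinct entries.

\emph{Pieri's rule} \cite[Section~2.3]{Wey03} says that
$\Schur_\lambda\calU\otimes\wedge^t\calU$ is the sum of the
$\Schur_\mu\calU$, where $\mu$ is a partition obtained by adding $1$ to $t$
different entries of $(\lambda_1,\dots,\lambda_k)$. Writing $|e|=\sum e_i$,
this reads
\begin{equation}
\label{eq:pieri}
\Sigma_p\calU\otimes\wedge^t\calU\simeq
\bigoplus_{e\in\{0,1\}^k,\ |e|=t}\Sigma_{p+e}\calU .
\end{equation}
Since $p_i<p_l$ implies $p_i+e_i\le p_l+e_l$, every non-zero summand has
$\inv(p+e)=\inv p$.

Next, let $\calE$ be a vector-bundle of rank $k+1$, let $\pi$ be the
projection from its bundle of hyperplanes, and let $\calU\subset\pi^*\calE$
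be the tautological hyperplane. \emph{Bott's theorem}
\cite[Section~4.1]{Wey03} for the weight $(0,\lambda(p))$ reads
\begin{equation}
\label{eq:bott}
R^b\pi_*\Sigma_p\calU\simeq
\begin{cases}
\Sigma_{(p,k+1)}\calE, & \text{if } b=\inv(p,k+1)-\inv p;\\
0, & \text{otherwise},
\end{cases}
\end{equation}
where $(p,k+1)$ is $p$ with the entry $k+1$ appended. Indeed,
$(0,\lambda(p))+(k+1,k,\dots,1)$ consists of $k+1$ followed by the $p_i$ in
decreasing order. Either it has a repeated entry, or it is sorted by
$\#\{i:p_i>k+1\}$ adjacent exchanges.

\section{Cohomology of homogeneous vector-bundles}
\label{sec:cohomology}

In this section $d$, $s$ and $\xi$ are as in Setup~\ref{setup}. We determine
the cohomology of all the exterior powers of $\xi$ on $V_s$.

\begin{definition}
\label{def:admissible}
Let $A$ be an $m\times n$ matrix of zeros and ones, with rows
$A_1,\dots,A_m$, and put
\[
p^j=(1,2,\dots,n)+A_1+\dots+A_j.
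\]
We call $A$ \emph{$d$-admissible} if, for every $1\le j\le m$,
\begin{enumerate}
\item the ones of $A_j$ lie in the first $d_j$ columns, and
\item the first $d_{j+1}$ entries of $p^j$ are distinct.
\end{enumerate}
In that case all the entries of $p^m$ are distinct. We put
$\lambda(A)=\lambda(p^m)$ and $\inv A=\inv p^m$, and write $|A|$ for the
number of ones in $A$.
\end{definition}

\begin{proposition}
\label{prop:cohomology}
For all $c$ and $t$ there is an isomorphism of $\GL(E)$-modules
\[
\HH^c(V_s,\wedge^t\xi)\simeq\bigoplus_A\Schur_{\lambda(A)}E,
\]
where $A$ runs over the $d$-admissible matrices with $|A|=t$ and $\inv A=c$.
\end{proposition}

\begin{proof}
Fix $c$. For $0\le j\le m$ let $\xi_j=\bigoplus_{l=j+1}^m\calU_{d_l}$; it is
defined on $V_k$ for every $k\le d_{j+1}$. For a sequence $p$ of length
$k\le d_{j+1}$, put
\[
C_j^t(p)=\HH^{c-\inv p}\bigl(V_k,\ \Sigma_p\calU_k\otimes\wedge^t\xi_j\bigr).
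\]
This is zero if $p$ has a repeated entry. Suppose that it has none.

If $k<d_{j+1}$, then $\xi_j$ is pulled back along $V_k\to V_{k+1}$.
By~\eqref{eq:bott}, $\Sigma_p\calU_k$ has at most one non-zero direct image
under this map, so the projection formula gives
\begin{equation}
\label{eq:append}
C_j^t(p)\simeq C_j^t(p,k+1).
\end{equation}
If $k=d_{j+1}$ and $j<m$, then $\xi_j=\calU_k\oplus\xi_{j+1}$. Expanding
$\wedge^t\xi_j$ and using~\eqref{eq:pieri}, which does not change the number
of inversions, we get
\begin{equation}
\label{eq:add}
C_j^t(p)\simeq\bigoplus_{e\in\{0,1\}^k}C_{j+1}^{t-|e|}(p+e).
\end{equation}

Start from $\HH^c(V_s,\wedge^t\xi)=C_0^t(1,\dots,s)$, and apply these two
rules until $j=m$ and $k=n$, discarding a term as soon as its sequence has a
repeated entry. Let $A_j$ be the vector $e\in\{0,1\}^{d_j}$ chosen at the
$j$th use of~\eqref{eq:add}, padded with zeros. After that step and the uses
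of~\eqref{eq:append} that follow it, the sequence consists of the first
$d_{j+1}$ entries of $p^j$. So the surviving terms are the spaces
$C_m^{t-|A|}(p^m)$, one for each $d$-admissible $A$. Finally, $V_n$ is a
point and $\xi_m=0$. Hence such a space is $\Schur_{\lambda(A)}E$ if $|A|=t$
and $\inv A=c$, and is zero otherwise. All the isomorphisms used are
natural, hence equivariant.
\end{proof}

The zero matrix is admissible and contributes $\HH^0(V_s,\calO)=\C$. All
other contributions have $c<t$:

\begin{lemma}
\label{lem:inv}
If $A$ is $d$-admissible and $A\ne0$, then $\inv A<|A|$.
\end{lemma}

\begin{proof}
Write $p=p^m$, so that $p_i=i+t_i$, where $t_i$ is the sum of the $i$th
column of $A$. If $i<l$ and $p_i>p_l$, then $i<l\le p_l<i+t_i$. For a given
$i$, there is no such $l$ if $t_i=0$, and there are at most $t_i-1$ if
$t_i>0$. Now sum over $i$.
\end{proof}

\section{Free resolutions}
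\label{sec:resolutions}

\subsection*{The geometric technique}

We use the following general statement, which comes from pushing forward the
Koszul complex of a sub-bundle.

\begin{theorem}[{\cite[Theorem~5.1.2]{Wey03}}]
\label{thm:klw}
Let $B$ be a smooth projective variety, $Z\subseteq M\times B$ a sub-bundle
of the trivial bundle, and $\xi$ the dual of the quotient bundle. There is a
complex $F_\bullet$ of graded free $R$-modules, with
\[
F_i=\bigoplus_{c\ge0}\HH^c(B,\wedge^{i+c}\xi)\otimes_\C R(-i-c)
\qquad(i\in\mathbb Z),
\]
whose differentials have entries in the homogeneous maximal ideal, and such
that $\HH_i(F_\bullet)\simeq\HH^{-i}(Z,\calO_Z)$ as $R$-modules for all $i$.
In particular, $\HH_i(F_\bullet)=0$ for $i>0$.
\end{theorem}

\subsection*{The class $\calW_r$}

\begin{theorem}
\label{thm:Yd}
In Setup~\ref{setup}, the map $Z_{d,s}\to Y_d$ is cohomologically trivial,
and the minimal free resolution of $\C[Y_d]$ over $R$ has terms
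\[
F_i=\bigoplus_{c\ge0}\HH^c(V_s,\wedge^{i+c}\xi)\otimes_\C R(-i-c)
\simeq
\bigoplus_{\substack{A\ d\text{-admissible}\\ |A|-\inv A=i}}
\Schur_{\lambda(A)}E\otimes_\C R(-|A|).
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:klw} to $Z=Z_{d,s}$. By
Proposition~\ref{prop:cohomology}, the complex $F_\bullet$ has the displayed
terms. By Lemma~\ref{lem:inv}, $F_i=0$ for $i<0$ and $F_0=R$. Therefore
$\HH^i(Z,\calO_Z)=0$ for $i>0$, and $F_\bullet$ is a minimal free resolution
of $\HH^0(Z,\calO_Z)$, which is a cyclic $R$-module.

A generator of this module divides $1$, so it is a unit of the ring
$\HH^0(Z,\calO_Z)$. Dividing by it, we see that $1$ is also a generator.
Thus $R\to\HH^0(Z,\calO_Z)$ is surjective. Since $Z$ is reduced, the kernel
is the ideal of the functions that vanish on the image of $Z$. Hence
$\HH^0(Z,\calO_Z)=\C[Y_d]$. As $Y_d$ is affine, both assertions follow.
\end{proof}

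Together with Lemma~\ref{lem:graph}\eqref{item:class}, this gives the main
result.

\begin{corollary}
\label{cor:main}
Let $w\in\calW_r$ and $d_j=\#\{i:a_i<n+j\}$. The terms of the minimal free
resolution of $\C[Y(w)]$ over $R$ are given by~\eqref{eq:cohomological} with
$s=r$, and also by~\eqref{eq:closed}, where $A$ runs over the $d$-admissible
matrices. \qed
\end{corollary}

\subsection*{Arbitrary $w$}

It remains to prove~\eqref{eq:cohomological} for the other pairs $(w,s)$.
The next proposition is well known; we derive it from Theorem~\ref{thm:Yd}.

\begin{proposition}
\label{prop:K}
For every Schubert variety $X(w)$ in every Grassmannian $\Gr_{n,N}$, the map
$K(w)\to X(w)$ is cohomologically trivial.
\end{proposition}

\begin{proof}
Use Setup~\ref{setup} for $N\times n$ matrices $y$ and the sequence
$\delta_j=\#\{i:a_i<j\}$, $1\le j\le N$. A pair $(y,U_\bullet)$ lies in
$Z_{\delta,0}$ exactly when $y(U_i)\subseteq\C^{a_i}$ for all $i$. Let
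$\Omega$ be the open set of injective $y$. The map $\Omega\to\Gr_{n,N}$,
$y\mapsto y(E)$, is a locally trivial $\GL(E)$-bundle. So it is faithfully
flat, and base change along it preserves reducedness. As $y\in\Omega$
identifies flags in $E$ with flags in $y(E)$, the base change of
$K(w)\to X(w)$ is the part of $Z_{\delta,0}\to Y_\delta$ lying over
$\Omega$. This is cohomologically trivial by Theorem~\ref{thm:Yd}.
\end{proof}

\begin{theorem}
\label{thm:general}
Let $w$ be arbitrary, keep Notation~\ref{not:w}, and let $0\le s\le r$. The
minimal free resolution of $\C[Y(w)]$ over $R$ has terms
\[
F_i=\bigoplus_{c\ge0}\HH^c(B_s,\wedge^{i+c}\xi)\otimes_\C R(-i-c).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graph}\eqref{item:graph} and Proposition~\ref{prop:K}, the
map from $Z_{d,0}|_{B_0}$ to the affine variety $Y(w)$ is cohomologically
trivial. So Theorem~\ref{thm:klw} gives the case $s=0$.

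For $s\ge1$, the map $B_0\to B_s$ is the base change of
$K(a_1,\dots,a_s)\to X(a_1,\dots,a_s)$ along $B_s\to X(a_1,\dots,a_s)$. The
last map is flat, being a tower of projective bundles. By
Proposition~\ref{prop:K} for $\Gr_{s,n}$, it follows that $B_0\to B_s$ is
cohomologically trivial. Hence
$\HH^*(B_0,\wedge^t\xi)=\HH^*(B_s,\wedge^t\xi)$ for all $t$.
\end{proof}

\section{Examples}
\label{sec:examples}

We apply Corollary~\ref{cor:main} to the two examples
of~\cite[Section~6]{KLSS}. Ranks are given by Weyl's formula
$\dim\Sigma_pE=\prod_{i<l}|p_l-p_i|/(l-i)$.

\begin{example}
Let $m=3$, $n=4$ and $w=(3,4,6,7)$. Then $d=(2,2,3)$, and $Y(w)$ consists of
the matrices of rank at most $2$. The first three entries of $p^2$ are
$(1,2,3)$, or $(1,4,3)$, or (in two ways) $(2,4,3)$. Adding the last row, we
find five admissible matrices: the zero matrix, one with $p^3=(1,5,3,4)$,
and three with $p^3=(2,5,3,4)$. The non-zero ones have two inversions each.
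So the resolution is
\[
0\longrightarrow(\wedge^4E)^{\oplus3}\otimes R(-4)\longrightarrow
\wedge^3E\otimes R(-3)\longrightarrow R.
\]
\end{example}

\begin{example}
Let $m=n=6$ and $w=(5,6,8,9,11,12)$, so that $d=(2,2,3,4,4,5)$. Then $Y(w)$
consists of the matrices of rank at most $4$ whose last three rows have rank
at most $2$. The sequence $(2,2,2,4,4,4)$ defines the same variety, so we
may use it in Theorem~\ref{thm:Yd} instead. The first four entries of $p^3$
are then $(1,2,3,4)$, or $(1,5,3,4)$, or (in three ways) $(2,5,3,4)$. The
possibilities after three more rows are as follows.
\[
\begin{array}{c|c|c|c|c}
p^6 & \text{number of } A & |A| & \inv A & \dim\Schur_{\lambda(A)}E\\
\hline
(1,2,3,4,5,6) & 1 & 0 & 0 & 1\\
\hline
(1,2,3,7,5,6) & 1 & 3 & 2 & 20\\
(1,2,4,7,5,6) & 3 & 4 & 2 & 15\\
(1,3,4,7,5,6) & 6 & 5 & 2 & 6\\
(2,3,4,7,5,6) & 10 & 6 & 2 & 1\\
\hline
(1,7,3,4,5,6) & 3 & 5 & 4 & 6\\
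(2,7,3,4,5,6) & 18 & 6 & 4 & 1\\
(1,8,3,4,5,6) & 1 & 6 & 4 & 35\\
(2,8,3,4,5,6) & 6 & 7 & 4 & 6\\
\hline
(1,8,3,7,5,6) & 1 & 9 & 6 & 70\\
(2,8,3,7,5,6) & 6 & 10 & 6 & 15\\
(1,8,4,7,5,6) & 3 & 10 & 6 & 21\\
(2,8,4,7,5,6) & 18 & 11 & 6 & 6\\
(3,8,4,7,5,6) & 26 & 12 & 6 & 1
\end{array}
\]
Hence $F_0=R$ and
\begin{align*}
F_1&=R(-3)^{20}\oplus R(-5)^{18}, &
F_4&=R(-6)^{10}\oplus R(-10)^{153},\\
F_2&=R(-4)^{45}\oplus R(-6)^{53}, &
F_5&=R(-11)^{108},\\
F_3&=R(-5)^{36}\oplus R(-7)^{36}\oplus R(-9)^{70}, &
F_6&=R(-12)^{26}.
\end{align*}
The ranks agree with the resolution displayed in~\cite{KLSS}. (In the arXiv
version of that paper, the twists of $F_1$ and $F_2$ in the display are off
by one, and the entry $90$ in the table of cohomology should be $108$.)
\end{example}

\section{Further remarks}
\label{sec:remarks}

\subsection*{Locally free resolutions}

The introduction of~\cite{KLSS} raises the problem of resolving
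$\calO_{X(w)}$ by vector-bundles on the Grassmannian. The proof of
Proposition~\ref{prop:K} gives such a resolution for every $w$. The
resolution of $\C[Y_\delta]$ in Theorem~\ref{thm:Yd} can be chosen
$\GL(E)$-equivariant \cite[Section~5.4]{Wey03}, so its restriction to
$\Omega$ descends to $\Gr_{n,N}$. Under this descent $E\otimes\calO_\Omega$
becomes the tautological sub-bundle $\calL$. We obtain a resolution of
$\calO_{X(w)}$ whose $i$th term is $\bigoplus_A\Schur_{\lambda(A)}\calL$,
where $A$ runs over the $\delta$-admissible $N\times n$ matrices with
$|A|-\inv A=i$.

\subsection*{Castelnuovo--Mumford regularity}

By Theorem~\ref{thm:Yd}, the regularity of $\C[Y_d]$ is the largest value of
$\inv A$ on $d$-admissible matrices. A formula for the regularity was
conjectured in~\cite[Section~7]{KLSS}; it was disproved and corrected
in~\cite{RRRSW} by means of Grothendieck polynomials. The counterexample
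there has $n=4$, $m=6$ and $w=(4,6,7,10)$, so that $d=(1,1,2,3,3,3)$. The
first three entries of $p^3$ are $(1,2,3)$ or $(4,2,3)$, and the fourth
entry adds at most three inversions. So the maximum is $5$, attained at
$p^6=(7,5,6,4)$, in agreement with~\cite{RRRSW}.

\end{document}
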